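\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\cone}{cone}
\newcommand{\lm}{\mathbb{L}^2(K)}
\newcommand{\tO}{\tilde O}
\newcommand{\tz}{\tilde z}
\newcommand{\tC}{\tilde C}
\newcommand{\ta}{\tilde\alpha}

\title{A short proof of Reshetnyak Majorisation for Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beran and Rott showed that, under an upper curvature bound $K$, a loop formed by two timelike rectifiable curves in a Lorentzian pre-length space is majorised by a convex region in $\lm$.
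We give a short proof of their theorem.
The region is read off from the convex envelope of one real function, and the majorising map is written down explicitly, so no limit is taken in the space itself.
Under strict triangle comparison, this map also preserves the causal relation.
\end{abstract}

\tableofcontents

\section{Introduction}
Lorentzian length spaces \cite{KS18} make comparison geometry available for spacetimes without a smooth structure, and several central results about CAT($k$) spaces now have Lorentzian counterparts.
One of them is the Majorisation Theorem of Reshetnyak \cite{Res68}.
It says that a sufficiently short closed curve in a CAT($k$) space is the length-preserving image of the boundary of a convex model region, under a map which is 1-Lipschitz on the whole region.
See \cite{AKP24} for a textbook account and \cite{GS26} for a recent refinement.

The Lorentzian version is due to Beran and Rott \cite[Theorem 3.9]{BR25}.
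It has since been used in \cite{ERX26} to estimate the length of timelike curves.

\begin{thm}[Lorentzian Majorisation]
\label{thm: main}
Let $U$ be a $(\leq K)$-comparison neighbourhood in a strongly causal Lorentzian pre-length space $X$, where $K\in\mathbb R$.
Suppose that $C=(\alpha,\beta)$ consists of two future-directed timelike rectifiable curves in $U$ from $O$ to $z$, with $0<\tau(O,z)<D_K$.
Then some causal loop $\tC$ in $\lm$ bounds a convex region $R(\tC)$ that admits a long map $f:R(\tC)\to U$ taking $\tC$ onto $C$ in a $\tau$-length-preserving way.
\end{thm}

The only earlier proof we know of is the one in \cite{BR25}.
It straightens a concave quadrilateral by cutting a triangle into five pieces and checking pairs of pieces, and it extends this to polygons by induction.
Inscribed polygons then give maps that are long up to an error, which is estimated separately for each sign of $K$.
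A compactness lemma and a diagonal argument produce the limit map.

The proof below needs none of these steps.
To describe it, let $K=0$, parametrise $\alpha$ by $\tau$-arclength and put $r(t)=\tau(O,\alpha(t))$.
Define $\rho\leq r$ by requiring that
\[
\rho(t)^2-t^2 \quad\text{is the convex envelope of}\quad r(t)^2-t^2 .
\]
The majorising curve is the unit speed curve that winds around the origin at time separation $\rho(t)$.
Where $\rho=r$, the radial segment is sent to the geodesic $[O,\alpha(t)]$.
Where $\rho<r$, the curve is straight, so what remains of the region consists of triangles.
Each of these is mapped by one of two formulas, according to the sign of a single function.
The only limit in the construction of the curve is a monotone limit of angles in the model plane, and all $K$ are treated together.

Several ingredients are classical.
Developments of curves about a point go back to Alexandrov.
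The radial map in Lemma \ref{lem: cone} is a line-of-sight map, as used to majorise metric triangles in \cite{AKP24,AKP2}.
Collapsing part of a triangle along level sets of the distance to a vertex occurs in the metric proofs and in \cite[Lemma 3.4]{BR25}, and we claim no priority for the metric analogue of Lemma \ref{lem: triangle}.
From \cite{BR25} we keep the splitting of the loop along $[O,z]$ and the idea of following a chord through a fan of triangles \cite[Lemma 3.8]{BR25}.
To our knowledge, the use of the convex envelope is new.
No result of \cite{BR25} is assumed.

The theorem is proved in Section \ref{sec: maj}.
Section \ref{sec: timelike} is a supplement, which shows that $\tC$ can even be chosen timelike.

\section{Preliminaries}
Our terminology is that of \cite{KS18,BKR24,BR25}.
In particular, $D_K=\pi/\sqrt{-K}$ for $K<0$ and $D_K=\infty$ otherwise, and strong causality means that the timelike diamonds form a subbasis of the topology.
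Curves are future-directed.
The length $L_\tau$ is the infimum of the $\tau$-sums over partitions, and a curve is \emph{rectifiable} if all its non-trivial subarcs have positive length.
Geodesics between timelike related points are distance realisers, parametrised by $\tau$-arclength.

\begin{dfn}[Comparison neighbourhoods]
An open set $U\subseteq X$ is a \emph{$(\leq K)$-comparison neighbourhood} if the following hold.
\begin{enumerate}
\item The set $(U\times U)\cap\{\tau<D_K\}$ is open, and $\tau$ is continuous on it.
\item Any $x\ll y$ in $U$ with $\tau(x,y)<D_K$ are joined by a geodesic $[x,y]$ in $U$.
\item If $p,q$ lie on a timelike triangle in $U$ with sides shorter than $D_K$, then their comparison points in $\lm$ satisfy $\tau(\bar p,\bar q)\leq\tau(p,q)$.
\end{enumerate}
\end{dfn}

\begin{dfn}[Long and length-preserving maps]
A map $f$ is \emph{long} if $\tau(f(p),f(q))\geq\tau(p,q)$ for all $p,q$.
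It is \emph{strongly long} if it also preserves $\leq$.
A \emph{causal (timelike) loop} is a pair of causal (timelike) curves with common endpoints.
We say that $f$ takes one loop onto another in a \emph{$\tau$-length-preserving} way if it maps each curve monotonically onto its counterpart, and every subarc has the same length as its image.
\end{dfn}

Strong causality is used only for the following known fact, cf.\ \cite[Theorem 4.7]{BNR25}.

\begin{lem}[Uniqueness of geodesics]
\label{lem: unique}
If $X$ is strongly causal, then $[x,y]$ is unique in $U$.
\end{lem}
\begin{proof}
Two such geodesics $\gamma,\gamma'$ form a triangle, with third vertex the midpoint of $\gamma$, whose comparison triangle is a segment.
Hence $\gamma(s-\varepsilon)\ll\gamma'(s)\ll\gamma(s+\varepsilon)$ for interior $s$ and small $\varepsilon>0$.
So every timelike diamond containing $\gamma(s)$ contains $\gamma'(s)$, and the two points agree.
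\end{proof}

Fix $\tO\ll\tz$ in $\lm$ with $\tau(\tO,\tz)=\tau(O,z)$, and let $J$ be their causal diamond.
We view $J$ in the usual projective chart.
For $K\neq0$, this is the central projection of the model quadric to its tangent plane at the midpoint of $[\tO,\tz]$.
In this chart geodesics are straight, $J$ is a rhombus with \emph{diagonal} $[\tO,\tz]$, and causal curves are graphs over the diagonal.
Let $H$ be one of the two closed halves into which the diagonal cuts $J$.

Write $|p|=\tau(\tO,p)$.
For $p\in H\setminus\{\tO\}$, let $\theta(p)\in[0,\infty]$ be the angle at $\tO$ between $[\tO,p]$ and the diagonal.
For $Z\subseteq H$, put $\cone(Z)=\bigcup_{p\in Z}[\tO,p]$.
A \emph{convex arc} is a causal curve in $H$ from $\tO$ to $\tz$ which is the graph of a non-negative concave function.
Along a convex arc $\theta$ is non-increasing, and its cone is the convex region between the arc and the diagonal.
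We allow this region to degenerate to the diagonal.

Let $\sn$ solve $y''=Ky$ with $\sn(0)=0$ and $\sn'(0)=1$.
Put $\cs=\sn'$ and $\md(t)=\int_0^t\sn$, so that $\md''=1+K\md$.
In this notation, the Law of Cosines \cite[Lemma 2.4]{BS23} reads as follows.

\begin{prop}[Law of Cosines]
Let $p\leq q$ in $\lm$ with $0<|p|\leq|q|<D_K$, and put $t=\tau(p,q)$.
Let $\omega$ be the angle at $\tO$ between $p$ and $q$.
If $t>0$, let $\psi$ be the angle at $p$ between $[p,q]$ and the ray from $\tO$ through $p$.
Then
\begin{align*}
\md(t)&=\md(|q|-|p|)-\sn|p|\,\sn|q|\,(\cosh\omega-1),\\
\md|q|&=\md(t)+\md|p|\,\cs(t)+\sn|p|\,\sn(t)\cosh\psi .
\end{align*}
\end{prop}

We use it through two standard consequences.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item If $|p|$ and $|q|$ are fixed and $\omega$ is decreased, then a relation $p\leq q$ persists and $\tau(p,q)$ does not decrease. If $\tau(p,q)>0$, it increases strictly.
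\item Along a unit speed timelike geodesic $c$, we have $\frac{d}{dt}|c|=\cosh\psi$, where $\psi$ is the angle with the ray from $\tO$. Moreover, $\md|c(t)|-\md(t)$ solves $y''=Ky$.
\end{enumerate}

\section{Majorisation}
\label{sec: maj}
Assume the hypotheses of Theorem \ref{thm: main}.
The length of a subarc of $\alpha$ is positive, and it is at most the increment of the continuous function $\tau(O,\alpha(\cdot))$.
We may therefore parametrise $\alpha:[0,\ell]\to U$ by $\tau$-arclength.
The function $r(t)=\tau(O,\alpha(t))$ is continuous and satisfies
\begin{equation}
\label{eq: r}
r(t)-r(s)\ \geq\ \tau(\alpha(s),\alpha(t))\ \geq\ t-s\qquad(s\leq t).
\end{equation}
Thus $\ell<D_K$, and $r^{-1}$ is increasing and 1-Lipschitz.
For $p\in H$, set
\[
v(p)=r^{-1}(|p|),\qquad A(p)=\alpha(v(p)).
\]
So $A(p)$ is the point of $\alpha$ that is as far from $O$ as $p$ is from $\tO$.

We begin with three ways of producing long maps.

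\begin{lem}[Gluing]
\label{lem: glue}
Let $R\subseteq J$ be compact and convex, and let $S\subseteq R$ be closed.
If $f:R\to U$ is long on $S$ and on the closure of each component of $R\setminus S$, then $f$ is long.
In particular, $f$ is long if it is long on two closed sets that cover $R$.
\end{lem}
\begin{proof}
Let $p\ll q$.
If $[p,q]$ misses $S$, it lies in one component.
Otherwise, let $p'$ and $q'$ be its first and last points in $S$.
Then $f$ is long on each of $\{p,p'\}$, $\{p',q'\}$ and $\{q',q\}$.
Since $\tau$ is additive along $[p,q]$, the reverse triangle inequality in $X$ gives the claim.
\end{proof}

For $Z\subseteq H$, the \emph{radial map} $f_Z:\cone(Z)\to U$ sends $p\in[\tO,p']$, where $p'\in Z$, to the point of $[O,A(p')]$ at time separation $|p|$ from $O$.
If $|p|=0$, this point is understood to be $O$.
Note that $f_Z=A$ on $Z$.

\begin{lem}[Cones]
\label{lem: cone}
If $A$ is long on $Z$, then $f_Z$ is well defined and long.
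\end{lem}
\begin{proof}
Let $p\in[\tO,p']$ and $q\in[\tO,q']$ with $p',q'\in Z$, and let $x,y$ be the points assigned to them.
Suppose that $|p|=0$, $|q|=0$ or $|p'|=|q'|$.
Then $x$ and $y$ lie on one geodesic from $O$, so $\tau(x,y)=\max\{|q|-|p|,0\}\geq\tau(p,q)$, and $x=y$ if $p=q$.

Otherwise $O$, $A(p')$ and $A(q')$ span a timelike triangle.
As $A$ is long on $Z$, (L1) shows that its comparison angle at $O$ is at most the angle at $\tO$ between $p'$ and $q'$.
Triangle comparison and (L1) give
\[
\tau(x,y)\geq\tau(\bar x,\bar y)\geq\tau(p,q).
\]
If $p=q$, both angles vanish, so the two short sides of the triangle together form a geodesic.
By Lemma \ref{lem: unique} this is the long side, and $x=y$.
\end{proof}

\begin{lem}[Triangles]
\label{lem: triangle}
Let $0\leq a<b\leq\ell$.
Let $c:[a,b]\to H$ be a unit speed timelike geodesic with $|c(t)|\leq r(t)$, where equality holds at $a$ and $b$.
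Then there is a long map $f:T=\cone(c)\to U$ with $f\circ c=\alpha|_{[a,b]}$ which is the radial map on $\cone(\{c(a),c(b)\})$.
\end{lem}
\begin{proof}
For $p\in T$, put $w(p)=b-\tau(p,c(b))$.
Then $w(c(t))=t$, and by the reverse triangle inequality
\begin{equation}
\label{eq: w}
w(q)-w(p)\geq\tau(p,q)\qquad(p\leq q).
\end{equation}
Consider the closed subsets $T_+=\{w\geq v\}$, $T_-=\{w\leq v\}$ and $Z=\{w=v\}$ of $T$, see Figure \ref{fig}.
The hypothesis on $|c|$ says that $c$ lies in $T_+$ and has its endpoints in $Z$.
By \eqref{eq: w}, and because $r^{-1}$ is 1-Lipschitz, $w-v$ is non-decreasing along each segment $[\tO,c(t)]$.
The intermediate value theorem now gives $T_-=\cone(Z)$.
Define
\[
f=\alpha\circ w\ \text{ on }T_+,\qquad f=f_Z\ \text{ on }T_- .
\]
On $T_+$ we have $0\leq w\leq b$, and $\alpha\circ w$ is long by \eqref{eq: r} and \eqref{eq: w}.
On $Z$ it equals $A$.
So $f_Z$ is long by Lemma \ref{lem: cone}, the two formulas agree on $Z$, and Lemma \ref{lem: glue} applies.
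\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.62]
\fill[gray!25] (1.9,2.4) -- (0.5,4) -- (0,7) -- cycle;
\draw (0,0) -- (1.9,2.4) -- (0,7) -- cycle;
\draw[very thick] (1.9,2.4) -- (0.5,4) -- (0,7);
\draw[gray] (0,0) -- (1.55,2.8) (0,0) -- (1.2,3.2) (0,0) -- (0.85,3.6) (0,0) -- (0.5,4) (0,0) -- (0.25,5.5);
\node[below] at (0,0) {$\tO$};
\node[right] at (1.9,2.4) {$c(a)$};
\node[above] at (0,7) {$c(b)$};
\node at (0.8,4.25) {\small $T_+$};
\node[fill=white,inner sep=1pt] at (0.6,2.1) {\small $T_-$};
\end{tikzpicture}
\caption{A sketch of Lemma \ref{lem: triangle}, with $Z$ drawn in bold. The part $T_-$ is mapped radially, and $T_+$ is collapsed onto $\alpha$.}
\label{fig}
\end{figure}

It remains to find a convex region that is made of one such cone and of such triangles.

\begin{lem}[Convex development]
\label{lem: dev}
There are a curve $\ta:[0,\ell]\to H$ and a closed set $E\subseteq[0,\ell]$ containing $0$ and $\ell$ with the following properties.
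We call the components of $[0,\ell]\setminus E$ \emph{gaps}.
\begin{enumerate}
\item $|\ta|\leq r$, with equality on $E$, and $\ta$ is a unit speed geodesic on the closure of each gap.
\item The null or trivial segment $[\tO,\ta(0)]$ followed by $\ta$ is a convex arc, and $\tau(\ta(s),\ta(t))\geq t-s$ for $s\leq t$.
\item $A$ is long on $\ta(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{The envelope: }
To a function $\varrho$ of $t\in[0,\ell]$ associate the function
\[
\varrho^*(x)=\frac{\md\varrho(t)-\md(t)}{\cs(t-\ell/2)}
\qquad\text{of}\qquad
x=\frac{\sn(t-\ell/2)}{\cs(t-\ell/2)} .
\]
As $\ell<D_K$, the denominator is positive and $x$ increases strictly with $t$.
By (L2), $|c|^*$ is affine for every unit speed timelike geodesic $c$ in $H$.

By \eqref{eq: r} we have $r^*\geq0$.
So there is a function $\rho$ with $t\leq\rho(t)\leq r(t)$ such that $\rho^*$ is the greatest convex function below $r^*$.
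Put $E=\{\rho=r\}$.
As for any convex envelope of a continuous function on a compact interval, $\rho^*$ is continuous, $0,\ell\in E$, and $\rho^*$ is affine over each gap.

\textbf{Convex polygons: }
For $s<t$ in $E$, let $\Delta(s,t)$ be the model triangle with two sides of lengths $r(s)$ and $r(t)$ issuing from $\tO$, and with \emph{outer side} of length $t-s$.
It exists by \eqref{eq: r}.
For $s=0$, its first side is null or trivial.
Given $P=\{0=t_0<\dots<t_n=\ell\}\subseteq E$, lay the triangles $\Delta(t_i,t_{i+1})$ side by side around $\tO$, in the direction of decreasing $\theta$ and ending at $[\tO,\tz]$.
Their outer sides form a unit speed curve $c_P:[0,\ell]\to H$.

The function $|c_P|^*$ is the piecewise affine interpolant of $\rho^*$ at $P$, so it is convex.
At each breakpoint, the left derivative of $|c_P|$ is therefore at most the right one.
By (L2), the outgoing edge makes at least as large an angle with the ray from $\tO$ as the incoming edge does.
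Since $\theta$ is non-increasing along both, $c_P$ can only turn towards the diagonal.
The segment $[\tO,c_P(0)]$ runs along the null edge of $H$, so this segment followed by $c_P$ is a convex arc.

\textbf{Refining the partition: }
Let $0<s<t<u$ lie in $E$, and lay $\Delta(s,t)$ and $\Delta(t,u)$ side by side.
The first and last outer vertices have time separation at least $u-s$.
By (L1), the two angles at $\tO$ add up to at most the angle of $\Delta(s,u)$.
Hence, for $t\in P\setminus\{0\}$, the number $\theta(c_P(t))\geq0$ does not increase when $P$ is enlarged, while $|c_P(t)|=r(t)$ stays fixed.
So $c_P$ converges on $E\setminus\{0\}$ along the directed set of all $P$.

If $(a,b)$ is a gap and $a,b\in P$, then $c_P|_{[a,b]}$ is the outer side of $\Delta(a,b)$, whose position depends continuously on $c_P(b)$.
There $|c_P|=\rho$, because $|c_P|^*$ and $\rho^*$ are affine with the same end values.
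Thus $\ta=\lim_Pc_P$ exists on all of $(0,\ell]$, with $|\ta|=\rho$ and $\tau(\ta(s),\ta(t))\geq t-s$.

Being monotone for $\leq$, the map $\ta$ has one-sided limits in $H$.
At $t>0$ these are causally related to $\ta(t)$ and have the same positive time separation from $\tO$, so they equal $\ta(t)$.
Setting $\ta(0)=\lim_{t\to0}\ta(t)$, we obtain a continuous curve satisfying (i).
Concavity of a graph is a closed condition on triples of points, so (ii) holds as well.

\textbf{Longness on $E$: }
Let $s<t$ lie in $E$.
We must show $\tau(\alpha(s),\alpha(t))\geq\tau(\ta(s),\ta(t))$.
For $s=0$, the left-hand side is $|\ta(t)|$ and this is clear.
Otherwise, take any $P$ containing $s=t_j$ and $t=t_k$.
By convexity, the chord from $q_j=c_P(s)$ to $q_k=c_P(t)$ passes in order through points $q_i\in[\tO,c_P(t_i)]$, $j\leq i\leq k$.
Let $x_i\in[O,\alpha(t_i)]$ be the point with $\tau(O,x_i)=|q_i|$.

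By \eqref{eq: r}, $A$ is long on each pair $\{c_P(t_i),c_P(t_{i+1})\}$.
Lemma \ref{lem: cone} gives $\tau(x_i,x_{i+1})\geq\tau(q_i,q_{i+1})$, and $x_i=x_{i+1}$ if $q_i=q_{i+1}$.
Therefore
\[
\tau(\alpha(s),\alpha(t))\geq\sum_{i=j}^{k-1}\tau(x_i,x_{i+1})\geq\tau(c_P(s),c_P(t)),
\]
and the right-hand side converges to $\tau(\ta(s),\ta(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
\textbf{One curve: }
Take $\ta$ and $E$ from Lemma \ref{lem: dev}.
The convex region $R=\cone(\ta)$ is the union of the compact set $S=\cone(\ta(E))$ and of the triangles $\cone(\ta|_{[a,b]})$ over the gaps $(a,b)$.
Define $f$ on $S$ by Lemma \ref{lem: cone} and on each triangle by Lemma \ref{lem: triangle}.

Since $\theta$ is monotone along $\ta$, each triangle meets $S$ and the other triangles only in its two sides at $\tO$, where the definitions agree.
For the same reason, each component of $R\setminus S$ lies in one triangle.
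By Lemma \ref{lem: glue}, $f$ is long.

By construction $f\circ\ta=\alpha$, and the segment $[\tO,\ta(0)]$, which has length zero, is sent to $O$.
Lemma \ref{lem: dev}(ii) and the longness of $f$ give
\[
t-s\leq L_\tau(\ta|_{[s,t]})\leq L_\tau(\alpha|_{[s,t]})=t-s,
\]
so lengths are preserved.

\textbf{Both curves: }
Repeat the construction for $\beta$ in the other half of $J$, and let $\tC$ consist of the two arcs.
The region $R(\tC)$ lies between a concave and a convex graph, so it is convex.
In particular, its intrinsic time separation is the restricted one.
Both maps send the diagonal onto $[O,z]$ by arclength.
They therefore combine to one map on $R(\tC)$, which is long by Lemma \ref{lem: glue}.
\end{proof}

\begin{rem}[Strong longness]
\label{rem: strong}
Strict triangle comparison \cite[Definition 2.2]{BR25} includes the implication $\bar p\leq\bar q\Rightarrow p\leq q$.
If it holds in $U$, then $f$ is strongly long.
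Indeed, radial maps then preserve $\leq$ by (L1), the map $\alpha\circ w$ does so by \eqref{eq: w}, and the proof of Lemma \ref{lem: glue} carries this property over by transitivity.
\end{rem}

\section{Timelike majorising loops}
\label{sec: timelike}
Theorem \ref{thm: main} asks for a causal loop, and each of our two arcs may begin with a null segment, which $f$ collapses to $O$.
This can be avoided by cutting the curve once.

\begin{prop}[Removing the null segments]
In Theorem \ref{thm: main}, one can choose $\tC=(\ta,\tilde\beta)$ timelike and rectifiable, with $f\circ\ta=\alpha$ and $f\circ\tilde\beta=\beta$ in the arclength parametrisations.
\end{prop}
\begin{proof}
As before, it suffices to treat $\alpha$ and the diagonal.
Let $\xi,\eta\geq0$ be null coordinates on $J$ centred at $\tO$, with $\eta=0$ on the null edge of $H$ through $\tO$.
The metric is conformal to the flat one, so $\tau(p,q)^2\asymp\Delta\xi\,\Delta\eta$ for $p\leq q$.
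Here $\asymp$ and $\lesssim$ mean comparison up to positive constant factors.

\textbf{A criterion: }
Suppose that $\xi_0=\xi(\ta(0))>0$ in Lemma \ref{lem: dev}.
Then
\[
\frac{r(t)^2}{t^2}\geq\frac{|\ta(t)|^2}{\tau(\ta(0),\ta(t))^2}\asymp\frac{\xi(\ta(t))}{\xi(\ta(t))-\xi_0}\to\infty\qquad(t\to0).
\]
So no null segment occurs if $r(t)/t$ is bounded near $0$.

\textbf{Cutting the curve: }
Choose $m\in(0,\ell)$ at which the monotone function $r$ is differentiable.
By \eqref{eq: r}, $\tau(\alpha(m-t),\alpha(m))/t$ is bounded for small $t>0$.
Apply the time-reversed construction of Section \ref{sec: maj} to $\alpha|_{[0,m]}$, and the construction itself to $[O,\alpha(m)]$ followed by $\alpha|_{[m,\ell]}$.
By the criterion, this gives convex regions $R_1$ and $R_2$ without null segments.

The arc of $R_2$ starts with a geodesic of length $r(m)$, because a long map takes this piece onto a geodesic of the same length.
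Attach $R_1$ by its diagonal to the outside of this geodesic.
We obtain a unit speed timelike curve $\sigma:[0,\ell]\to H$ from $\tO$ to $\tz$, with $R_1=\cone(\sigma|_{[0,m]})$ and $R_2=\cone(\sigma|_{[m,\ell]})$.
We also obtain a map $F:R_1\cup R_2\to U$ which is long on each $R_i$ and satisfies $F\circ\sigma=\alpha$.
The curve $\sigma$ can fail to be convex only at $m$.

\textbf{Straightening the corner: }
From now on, let $\rho$ and $E$ be formed from $|\sigma|$ in place of $r$.
Since $\rho^*$ is convex, a function that touches $\rho$ from above at an interior point has left derivative at most its right derivative there, provided these exist.
The formula $\frac{d}{dt}|c|=\cosh\psi$ also holds for one-sided tangents of unit speed convex curves, with $\psi=\infty$ for a null tangent.
So if $m\in E$, then $\sigma$ is convex at $m$, and Lemma \ref{lem: glue} finishes the proof.

Otherwise $m$ lies in a gap $(a,b)$.
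We claim that $a>0$.
If $a=0$, then $\rho^*$ has positive slope over this gap, since slope zero would give $r$-values $|\sigma(b)|=b$ and hence $|\sigma(t)|=t=\rho(t)$ on $[0,b]$.
Thus $t\lesssim\rho(t)^2\leq|\sigma(t)|^2$ for small $t$.
On the other hand, the convex curve $\sigma|_{[0,m]}$ has a tangent at $\tO$.
It points into $H$, so it is not the $\eta$-axis.
Hence the chords of $\sigma$ near $\tO$ satisfy $\Delta\eta\lesssim\Delta\xi$, and so $\Delta\eta\lesssim\tau$.
Summing over partitions gives $\eta(\sigma(t))\lesssim t$.
Then $|\sigma(t)|^2/t\lesssim\xi(\sigma(t))\to0$, a contradiction.

Replace $\cone(\sigma|_{[a,b]})$ by the filled triangle $T$ with sides $|\sigma(a)|$, $b-a$ and $|\sigma(b)|$, and boost $\cone(\sigma|_{[0,a]})$ about $\tO$ so that it fits.
The new outer curve is timelike, has unit speed and starts at $\tO$.
Its time separation from $\tO$ touches $\rho$ from above at $a$ and $b$.
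So it is convex at these points too, and it is a convex arc.

\textbf{The map: }
Lemma \ref{lem: triangle}, applied to the curve $\sigma$ in the space $\lm$, gives a long map $g:T\to R_1\cup R_2$.
In the notation of its proof, $g$ sends the compact set
\[
(T_+\cap\{w\leq m\})\cup\cone(Z\cap\{w\leq m\})
\]
into $R_1$, and it sends the corresponding set with $w\geq m$ into $R_2$.
These two sets cover $T$, so $F\circ g$ is long by Lemma \ref{lem: glue}.
Use $F\circ g$ on $T$ and, after undoing the boost, $F$ on the two remaining cones.
The definitions agree on the common sides, and the outer curve is mapped to $\alpha$ by arclength.
Lemma \ref{lem: glue} with $S=T$ shows that the resulting map is long.
\end{proof}

\section{Outlook and applications}
Beran and Rott point out in \cite[Section 5]{BR25} that their limit procedure yields a long map, but does not show that it preserves $\leq$.
Remark \ref{rem: strong} supplies this property under strict triangle comparison.

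The construction of Section \ref{sec: maj} also uses little information about $X$.
The curve $\ta$ depends only on the function $r$.
Moreover, comparison is applied only to triangles with vertex $O$.
This may be of use in situations where a curvature bound is known only with respect to one base point.

\end{document}
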